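# Sharp zero-free conditions for Gaussian and exponential integrals in $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi_1,\ldots,\phi_m:\mathbb R^n\to\mathbb C$ be Lipschitz functions, where $\phi_i$ depends only on an orthogonal projection $P_ix$. For commuting projections, Barvinok gave a local condition ensuring that the Gaussian expectation of $\exp\{\sum_i\phi_i\}$ is non-zero. We remove the commutativity assumption and find the optimal constant: it suffices that $\|\nabla\phi_i\|\le L_i$, $\|\sum_iP_i\|\le c$ and $\sum_{i:\,P_iP_k\ne0}L_i^2\le 1/(ec)$ for all $k$. Under Barvinok's original hypotheses, we raise his constant from $1/64$ to $1/e$. We also obtain conditions with optimal constants for Gaussian vectors with correlations of unbounded range and for the symmetric exponential measure.

## 1. Introduction and main results

An integral $\mathbf E\,e^F$ can be approximated from a few moments of $F$ if the function $z\mapsto\mathbf E\,e^{zF}$ has no zeros in a disc of radius greater than 1, see [Ba16] and [PR17]. We determine how large the local terms of $F$ can be before zeros appear.

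**(1.1) The setup.** Let $V_1,\ldots,V_m\subset\mathbb R^n$ be non-zero subspaces, with orthogonal projections $P_1,\ldots,P_m$. Let $\phi_i:\mathbb R^n\to\mathbb C$ be Lipschitz functions such that $\phi_i(x)=\phi_i(P_ix)$. We write
$$F=\sum_{i=1}^m\phi_i,\qquad I_k=\{i:\ P_iP_k\ne0\},$$
and we let $c\ge1$ be a number such that
$$\sum_{i=1}^m\|P_ix\|^2\le c\|x\|^2\quad\text{for all }x\in\mathbb R^n.\tag{1.1.1}$$
Unless stated otherwise, $\mathbf E$ refers to the standard Gaussian measure.

In the *coordinate case*, $V_i$ is the coordinate subspace indexed by a set $J_i\subset\{1,\ldots,n\}$. Up to an orthogonal transformation, this is the case of commuting projections. Condition (1.1.1) then says that each index lies in at most $c$ of the sets $J_i$. In this case, Barvinok [Ba26a, Theorem 1.2] proved that $\mathbf E\,e^F\ne0$ if each $\phi_i$ is $L_i$-Lipschitz in the $\ell^2$ norm and
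$$\sum_{i\in I_k}L_i^2\le\frac1{64c}\quad\text{for }k=1,\ldots,m.\tag{1.1.2}$$
This is the strongest earlier result of this kind known to us. It was preceded by [Ba24], and a version for the Boolean cube appears in [Ba26b]. These proofs fix some of the coordinates and proceed by induction, so they rely on the product structure. The expansion of Brydges and Kennedy [BK87] allows general covariances but needs analytic functions $\phi_i$; see also [Br86].

Our main result allows arbitrary subspaces.

**(1.2) Theorem.** *Suppose that $\|\nabla\phi_i\|\le L_i$ almost everywhere for $i=1,\ldots,m$ and that*
$$\sum_{i\in I_k}L_i^2\le\frac1{ec}\quad\text{for }k=1,\ldots,m.\tag{1.2.1}$$
*Then*
$$\left|\mathbf E\,e^F\right|^2\ \ge\ e^{-m}\,\mathbf E\left|e^F\right|^2\ >\ 0.$$
*More generally, $\mathbf E\,e^F\neq0$ if, instead of (1.2.1), there are $a_1,\ldots,a_m>0$ such that*
$$c\sum_{i\in I_k}e^{a_i}L_i^2\le a_k\quad\text{for }k=1,\ldots,m.\tag{1.2.2}$$

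Condition (1.2.2) has the form of the Kotecký–Preiss criterion [KP86], with the sizes of the interactions squared.

Here $\|\nabla\phi\|$ is the Hermitian norm. If $\phi$ is $L$-Lipschitz and either depends on a single linear form or is a complex multiple of a real function, then $\|\nabla\phi\|\le L$. For every $L$-Lipschitz $\phi$ we have $\|\nabla\phi\|\le\sqrt2L$. Hence Barvinok's theorem holds for all subspaces, with $2e$ in place of $64$.

In the coordinate case we avoid the factor of 2, and we only need to control $\phi_i$ in the coordinates that it shares with $\phi_k$.

**(1.3) Theorem.** *In the coordinate case, suppose that $|\phi_i(x+h)-\phi_i(x)|\le L_{ik}\|h\|$ for all $x\in\mathbb R^n$ and $h\in V_k$, and that*
$$\sum_{i\in I_k}L_{ik}^2\le\frac1{ec}\quad\text{for }k=1,\ldots,m.\tag{1.3.1}$$
*Then $\mathbf E\,e^F\ne0$. In particular, $64$ can be replaced by $e$ in (1.1.2).*

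The method of Theorem 1.2 also works when no two terms of $F$ are independent.

**(1.4) Theorem.** *Let $(X_1,\ldots,X_m)$ be a centered Gaussian vector with covariance matrix $K\succeq\mathrm{Id}$, and let $f_i:\mathbb R\to\mathbb C$ be $L_i$-Lipschitz. Suppose that*
$$\sum_{i=1}^m|K_{ki}|L_i\le\frac1{\sqrt e}\quad\text{for }k=1,\ldots,m.\tag{1.4.1}$$
*Then $\mathbf E\exp\{\sum_if_i(X_i)\}\ne0$.*

Next, we consider the symmetric exponential measure, with density $2^{-n}e^{-\|x\|_1}$. Theorem 1.3 of [Ba26a] is the following statement for $r\ge9$, with $24$ in place of $\sqrt{2e}\approx2.33$.

**(1.5) Theorem.** *In the coordinate case, suppose that each $\phi_i$ is $L_i$-Lipschitz in the $\ell^1$ norm, that $|J_i|\le r$ for an integer $r\geq1$ and all $i$, and that*
$$\sum_{i:\ j\in J_i}L_i\le\frac1{\sqrt{2er}}\quad\text{for }j=1,\ldots,n.\tag{1.5.1}$$
*Then $\mathbf E\,e^F\ne0$ for the symmetric exponential measure.*

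None of these four absolute constants can be increased.

**(1.6) Theorem.**

1. *Multiply the right hand side of any one of (1.2.1), (1.3.1), (1.4.1), (1.5.1) by a constant $\gamma>1$. Then some instance satisfies the relaxed hypotheses and has expectation $0$. For Theorem 1.2, all $V_i$ can be taken to be lines.*
2. *Barvinok's theorem becomes false if the constant $1/64$ in (1.1.2) is replaced by $0.64$.*

Two questions remain open if one uses only the overall Lipschitz constants of complex functions on subspaces of arbitrary dimension. In the coordinate case, we locate the best constant only in $[1/e,\,0.64]$. For general subspaces, we locate it only in $[1/(2e),\,1/e]$.

We prove Theorems 1.2 and 1.4 in Section 4, by a maximum principle for two correlated copies of the integral. Interpolating covariances is a standard tool in cluster expansions, but here only first derivatives of $\phi_i$ occur. Sections 5 and 6 refine Barvinok's comparison of $|\mathbf E\,e^F|$ with $\mathbf E|e^F|$ under conditioning. The examples of Section 7 come from a recursion on a tree, as do the extremal examples for the Lovász Local Lemma [Sh85], [SS05].

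**(1.7) Notation.** We write $\mathbf i=\sqrt{-1}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the standard Hermitian product and norm, and real operators are extended to $\mathbb C^n$. The relation $A\preceq B$ means that $B-A$ is positive semidefinite. For $S\subset\{1,\ldots,m\}$, let $P_S$ be the orthogonal projection onto $\sum_{k\in S}V_k$, with $P_\emptyset=0$. Finally, $g$ and $g'$ are independent standard Gaussian vectors in $\mathbb R^n$.

## 2. Computing approximations

Let $\kappa_l$ be the $l$-th cumulant of $F$, that is, the $l$-th derivative of $\ln\mathbf E\,e^{zF}$ at $z=0$. The numbers $\kappa_1,\ldots,\kappa_s$ are obtained from $\mathbf EF,\ldots,\mathbf EF^s$ by solving a triangular linear system [Ba16, Section 2.2].

**(2.1) Theorem.** *Let $\rho>1$. Suppose that $\|\nabla\phi_i\|\le L_i$ and that the numbers $\rho L_i$ satisfy (1.2.1). Then for $s\ge1$,*
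$$\left|\ln\mathbf E\,e^F-\sum_{l=1}^s\frac{\kappa_l}{l!}\right|\le\frac{\sqrt e\,\sum_iL_i}{(s+1)(\rho-1)\rho^{s-1}}.$$

*Proof.* By Theorem 1.2, there is a holomorphic branch $h(z)=\ln\mathbf E\,e^{zF}$ on $|z|\le\rho$ with $h(0)=0$. We have
$$h'(z)-\mathbf EF=\sum_{i=1}^m\frac{\mathbf E\left[(\phi_i-\mathbf E\phi_i)\,\mathbf E(e^{zF}\mid P_ix)\right]}{\mathbf E\,e^{zF}}.$$
The Gaussian Poincaré inequality gives $\mathbf E|\phi_i-\mathbf E\phi_i|^2\le L_i^2$. By the Cauchy–Schwarz inequality and (4.3.2) below, with $S=\{i\}$ and all $a_k=1$, the $i$-th term has modulus at most $\sqrt eL_i$. The Cauchy estimates now give
$$|\kappa_l|\le(l-1)!\,\rho^{1-l}\sqrt e\sum_iL_i\quad\text{for }l\ge2.$$
It remains to sum over $l>s$. ∎

Since $L_i\le1$, moments of order $O_\rho(\ln(2m/\epsilon))$ determine $\mathbf E\,e^F$ within relative error $\epsilon$, whatever the dimension $n$.

## 3. Applications to integer points and volumes

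Let $A=(a_{ij})$ be a real $m\times n$ matrix with non-zero columns $A_j$, let $b\in\mathbb R^m$, and let $q_j\in\mathbb C$ satisfy $|q_j|<1$. A smoothed count of the non-negative integer solutions $x=(\xi_1,\ldots,\xi_n)$ of $Ax=b$ is
$$\Phi=\sum_{x\in\mathbb Z^n_+}e^{-\|Ax-b\|^2/2}\prod_{j=1}^nq_j^{\xi_j}.$$
By [Ba26a, Lemma 3.5], for a standard Gaussian vector $t\in\mathbb R^m$,
$$\Phi=\mathbf E\exp\Big\{-\mathbf i\sum_{i=1}^mb_it_i-\sum_{j=1}^n\ln\big(1-q_je^{\mathbf i\langle A_j,t\rangle}\big)\Big\}.$$

**(3.1) Corollary.** *Let $\widehat A$ be the matrix with columns $A_j/\|A_j\|$, let $c=1+\|\widehat A\|_{\rm op}^2$, and let $L_j=|q_j|\,\|A_j\|/(1-|q_j|)$. Then $\Phi\ne0$, provided that for all $i$ and $k$,*
$$b_i^2+\sum_{j:\ a_{ij}\ne0}L_j^2\le\frac1{ec}\qquad\text{and}\qquad\sum_{l:\ a_{lk}\ne0}b_l^2+\sum_{j:\ \langle A_j,A_k\rangle\ne0}L_j^2\le\frac1{ec}.$$

*Proof.* Apply Theorem 1.2 to the coordinate axes and the lines $\mathbb RA_j$. The projections onto them add up to $\mathrm{Id}+\widehat A\widehat A^T$. ∎

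If each row of $A$ has at most $r$ non-zero entries, then $c\le r+1$. Thus an operator norm replaces the row sparsity parameter of [Ba26a, Theorem 3.3].

Similarly, Theorem 1.5 can be used in the volume algorithm of [Ba26a, Section 4]. It enlarges the admissible perturbations of the $\ell^1$ norm by the factor $24/\sqrt{2e}>10$.

## 4. Proofs of Theorems 1.2 and 1.4

**(4.1) Regularization.** We call a function *regular* if it is smooth and bounded, with bounded derivatives of all orders. Let $\pi_R$ be the nearest point projection of $\mathbb C$ onto the disc $|z|\le R$, and let
$$\phi_i^R(x)=\mathbf E\,\pi_R\big(\phi_i(x+g/R)\big).$$
These functions are regular. Since $\pi_R$ is 1-Lipschitz, passing from $\phi_i$ to $\phi_i^R$ increases neither $\operatorname{ess\,sup}\|\nabla\phi_i\|$ nor $\sup_x|\phi_i(x+h)-\phi_i(x)|$, for any $h$. Hence all our hypotheses are preserved.

As $R\to\infty$, the sums $F^R=\sum_i\phi_i^R$ converge pointwise to $F$ and are uniformly Lipschitz. By dominated convergence, $e^{F^R}\to e^F$ in the Gaussian space $L^2$. Under (1.5.1), the sums are $\frac12$-Lipschitz in the $\ell^1$ norm, so $e^{F^R}\to e^F$ in $L^1$ for the exponential measure. It therefore suffices to prove inequalities (4.3.2), (5.1.2) and (6.2.2) below for regular functions.

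For $0\preceq A\preceq\mathrm{Id}$ and a regular function $f$ with values in $\mathbb C$ or $\mathbb C^n$, we define
$$(T_Af)(x)=\mathbf E\,f\big(A^{1/2}x+(\mathrm{Id}-A)^{1/2}g\big)\qquad\text{and}\qquad N_A(f)=\mathbf E\|T_Af\|^2.$$
The number $N_A(f)$ depends continuously on $A$. If $P$ is an orthogonal projection, then $T_Pf=\mathbf E(f\mid Px)$. In particular, $N_0(f)=\|\mathbf Ef\|^2$.

**(4.2) Lemma.** *Let $f:\mathbb R^n\to\mathbb C$ and $\phi_i$ be regular.*

1. *If $B\succeq0$ and $0\preceq A+sB\preceq\mathrm{Id}$ for all $s$ in an interval, then on that interval*
$$\frac d{ds}N_{A+sB}(f)=N_{A+sB}\big(B^{1/2}\nabla f\big).$$
2. *If $0\preceq A\preceq A'\preceq\mathrm{Id}$, then $N_A\le N_{A'}$, for both scalar and vector functions.*
3. *If $A$ is the identity on $V_i$ and $\|\nabla\phi_i\|\le L_i$, then $N_A(f\nabla\phi_i)\le L_i^2N_A(f)$.*

*Proof.* Let $x$ be a standard Gaussian vector independent of $g$ and $g'$, and let
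$$X=A^{1/2}x+(\mathrm{Id}-A)^{1/2}g,\qquad Y=A^{1/2}x+(\mathrm{Id}-A)^{1/2}g'.$$
Then $X$ and $Y$ are standard Gaussian vectors with cross-covariance $A$. For scalar and vector functions $u$, we have $N_A(u)=\mathbf E\langle u(X),u(Y)\rangle$.

We use the standard Gaussian interpolation formula. If $Z_s$ is a centered, possibly degenerate, Gaussian vector with covariance matrix $C+sD$, and $H$ is regular, then
$$\frac d{ds}\mathbf EH(Z_s)=\frac12\sum_{p,q}D_{pq}\,\mathbf E\,\partial_p\partial_qH(Z_s).$$
For $H(X,Y)=f(X)\overline{f(Y)}$ and cross-covariance $A+sB$, the right hand side is $\mathbf E\langle B\nabla f(X),\nabla f(Y)\rangle$. This proves Part 1.

Part 2 follows by applying Part 1 to each component, with $B=A'-A$.

In Part 3, we have $P_iA^{1/2}=P_i$ and $P_i(\mathrm{Id}-A)^{1/2}=0$. Since $\nabla\phi_i(x)$ depends only on $P_ix$, we get $T_A(f\nabla\phi_i)=(T_Af)\nabla\phi_i$, and the bound follows. ∎

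Both theorems are consequences of the following criterion.

**(4.3) Theorem.** *Let $\|\nabla\phi_i\|\le L_i$ almost everywhere and let $a_1,\ldots,a_m>0$. Suppose that for every non-empty $S\subset\{1,\ldots,m\}$ and all random vectors $v_i\in V_i+\mathbf iV_i$ with $\mathbf E\|v_i\|^2\le e^{a_i}L_i^2$, we have*
$$\mathbf E\Big\|P_S\sum_{i=1}^mv_i\Big\|^2\le a(S),\qquad\text{where}\quad a(S)=\sum_{k\in S}a_k.\tag{4.3.1}$$
*Then for every $S$,*
$$\mathbf E\left|\mathbf E(e^F\mid P_Sx)\right|^2\le e^{a(S)}\left|\mathbf E\,e^F\right|^2.\tag{4.3.2}$$
*For $S=\{1,\ldots,m\}$ the left hand side is $\mathbf E|e^F|^2$, so $\mathbf E\,e^F\ne0$.*

*Proof.* We assume that the $\phi_i$ are regular. We prove (4.3.2) with $f=e^{zF}$ in place of $e^F$, where $0<z<1$, and then let $z\to1$.

For $t\in[0,1]^m$, define
$$A(t)=\int_0^1P_{\{k:\ t_k>u\}}\,du.$$
This is the Lovász extension of the set function $S\mapsto P_S$. It is continuous, satisfies $0\preceq A(t)\preceq\mathrm{Id}$, and equals $P_S$ at the indicator vector $\mathbf 1_S$. Three more properties follow directly from the definition.

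- (a) $A(t)$ is non-decreasing in each $t_i$.
- (b) If $t_i=1$, then $A(t)$ is the identity on $V_i$.
- (c) If $S=\{k:t_k>0\}$ and $0\le s\le\min_{k\in S}t_k$, then $A(t-s\mathbf 1_S)=A(t)-sP_S$.

Let $t$ be a point of $[0,1]^m$ at which the function
$$\Psi(t)=\exp\Big\{-\sum_{k=1}^ma_kt_k\Big\}\,N_{A(t)}(f)$$
attains its maximum. We claim that $t=0$. This gives $\Psi(\mathbf 1_S)\le\Psi(0)$ for all $S$, which is the required inequality.

Suppose that $S=\{k:t_k>0\}$ is non-empty. Write $A=A(t)$ and $N=N_A(f)$. Since $\Psi(1,\ldots,1)$ is a positive multiple of $\mathbf E|f|^2$, we have $N>0$. The right derivative of $s\mapsto\Psi(t-s\mathbf 1_S)$ at $s=0$ is non-positive. By (c) and Part 1 of Lemma 4.2, this means that
$$a(S)\,N\le N_A(P_S\nabla f).\tag{4.3.3}$$

Given $i$, let $t'$ be obtained from $t$ by raising $t_i$ to 1. Using (a), (b), Parts 2 and 3 of Lemma 4.2, and then $\Psi(t')\le\Psi(t)$, we get
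$$N_A(f\nabla\phi_i)\le N_{A(t')}(f\nabla\phi_i)\le L_i^2N_{A(t')}(f)\le e^{a_i}L_i^2N.$$
Hence the random vectors $v_i=N^{-1/2}T_A(f\nabla\phi_i)$, which lie in $V_i+\mathbf iV_i$, satisfy $\mathbf E\|v_i\|^2\le e^{a_i}L_i^2$. Since $\nabla f=z\sum_if\nabla\phi_i$, condition (4.3.1) gives
$$N_A(P_S\nabla f)=z^2N\,\mathbf E\Big\|P_S\sum_iv_i\Big\|^2\le z^2a(S)\,N.$$
This contradicts (4.3.3). ∎

**(4.4) Proof of Theorem 1.2.** Condition (1.2.1) is (1.2.2) with all $a_k=1$, so it suffices to deduce (4.3.1) from (1.2.2).

Let $I_S=\bigcup_{k\in S}I_k$. If $w\in\mathbb C^n$ lies in the range of $P_S$, then $P_iw=0$ for $i\notin I_S$. By the Cauchy–Schwarz inequality and (1.1.1),
$$\Big|\Big\langle\sum_iv_i,w\Big\rangle\Big|=\Big|\sum_{i\in I_S}\langle v_i,P_iw\rangle\Big|\le\Big(c\sum_{i\in I_S}\|v_i\|^2\Big)^{1/2}\|w\|.$$
Therefore,
$$\mathbf E\Big\|P_S\sum_iv_i\Big\|^2\le c\sum_{k\in S}\sum_{i\in I_k}e^{a_i}L_i^2\le a(S).\qquad∎$$

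**(4.5) Proof of Theorem 1.4.** Write $X_i=\langle x,u_i\rangle$, where $x$ is standard Gaussian and $u_1,\ldots,u_m\in\mathbb R^m$ have Gram matrix $K$. Let $V_i=\mathbb Ru_i$ and $\phi_i(x)=f_i(X_i)$, so that $\|\nabla\phi_i\|\le L_i\|u_i\|$. We check (4.3.1) with all $a_k=1$.

The vectors in question are $v_i=\beta_iu_i$ with $\mathbf E|\beta_i|^2\le eL_i^2$. Let $v=\sum_iv_i$. By the triangle inequality in $L^2$ and (1.4.1),
$$\big(\mathbf E|\langle v,u_k\rangle|^2\big)^{1/2}\le\sqrt e\sum_i|K_{ki}|L_i\le1.$$
Since $K\succeq\mathrm{Id}$, every $w=\sum_{k\in S}\gamma_ku_k$ satisfies $\sum_k|\gamma_k|^2\le\|w\|^2$. Pairing $v$ with such vectors $w$, we obtain
$$\|P_Sv\|^2\le\sum_{k\in S}|\langle v,u_k\rangle|^2.$$
Hence $\mathbf E\|P_Sv\|^2\le|S|$. ∎

## 5. Proof of Theorem 1.3

**(5.1) Preliminaries.** We assume that the $\phi_i$ are regular. If $h\in V_k$, then $\partial_h\phi_i=\partial_{P_ih}\phi_i$, and in the coordinate case $P_ih\in V_k$. Hence, by (1.1.1) and (1.3.1),
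$$\sum_{i=1}^m\sup|\partial_h\phi_i|\le\sum_{i\in I_k}L_{ik}\|P_ih\|\le\frac{\|h\|}{\sqrt e}\quad\text{for }h\in V_k.\tag{5.1.1}$$
From this we deduce that
$$\left|\mathbf E\,e^F\right|\ge e^{-m/2}\,\mathbf E\left|e^F\right|.\tag{5.1.2}$$

For $t\in[0,1]^n$, let $D_t$ be the diagonal matrix with entries $\sqrt{t_j}$. Let $t^k$ be obtained from $t$ by setting $t_j=0$ for $j\in J_k$. For $0\le z\le1$, define
$$Z(t,x)=\mathbf E\,e^{zF(x+D_tg)}\qquad\text{and}\qquad W_k(t,x)=\mathbf E\left|Z(t^k,x+D_tP_kg)\right|.$$
We call $z$ *good* if
$$W_k(t,x)\le\sqrt e\,|Z(t,x)|\quad\text{for all }k,t,x.\tag{5.1.3}$$
If $z$ is good, then applying (5.1.3) for $k=1,\ldots,m$ in turn gives
$$|Z(t,x)|\ge e^{-m/2}\,\mathbf E\big|e^{zF(x+D_tg)}\big|\ge e^{-m/2-\sup|F|}.\tag{5.1.4}$$
Thus (5.1.2) follows once we show that $z=1$ is good.

**(5.2) Lemma.** *If $z$ is good, then $W_k(t,x)\le e^{z^2/2}|Z(t,x)|$ for all $k,t,x$.*

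*Proof.* We differentiate $Z$ in $x$, and in the $i$-th term we first integrate over the coordinates outside $J_i$. This gives
$$\partial_hZ(t,x)=z\sum_{i=1}^m\mathbf E\left[\partial_h\phi_i(x+D_tP_ig)\,Z(t^i,x+D_tP_ig)\right].$$
By (5.1.1) and (5.1.3),
$$|\partial_hZ(t,x)|\le z\|h\|\,|Z(t,x)|\quad\text{for all }t,\ x\text{ and }h\in V_k.\tag{5.2.1}$$

Fix $k,t,x$. For $0\le s\le1$ and $y\in V_k$, let
$$u(s,y)=Z\big((1-s)t+st^k,\ x+D_ty\big).$$
Then $\partial_su+\frac12\Delta u=0$, where $\Delta$ is the Laplacian in $y$. The function $u$ has bounded derivatives, and by (5.1.4) it is bounded away from 0. Write $u=e^{\alpha+\mathbf i\beta}$ with $\alpha,\beta$ real and smooth. By (5.2.1), we have $\|\nabla\beta\|\le z$.

Dividing the heat equation by $u$ and taking real parts, we get
$$\partial_s\alpha+\tfrac12\Delta\alpha+\tfrac12\|\nabla\alpha\|^2=\tfrac12\|\nabla\beta\|^2.$$
Therefore,
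$$\left(\partial_s+\tfrac12\Delta\right)|u|=\tfrac12\|\nabla\beta\|^2|u|\le\tfrac12z^2|u|.$$
It follows that $w(s)=\mathbf E|u(s,\sqrt sP_kg)|$ satisfies $w'\le z^2w/2$. Finally, $w(0)=|Z(t,x)|$ and $w(1)=W_k(t,x)$. ∎

**(5.3) End of the proof.** Since $F$ is bounded, $Z$ and $W_k$ are continuous in $z$, uniformly in $k,t,x$. The set of good $z$ is therefore closed, and it contains 0. Let $z$ be its largest element.

If $z<1$, then by Lemma 5.2 and (5.1.4), the difference $\sqrt e|Z|-W_k$ is bounded below by a positive constant. Slightly larger values of $z$ are then good too, which is a contradiction. Hence $z=1$. ∎

## 6. Proof of Theorem 1.5

In this section, $\mathbf E$ refers to the symmetric exponential measure.

**(6.1) Lemma.** *Let $\psi:\mathbb R\to\mathbb C$ be $\ell$-Lipschitz, where $\ell\le1/2$. Then*
$$\left|\mathbf E\,e^\psi\right|\ge\frac{1-2\ell^2}{1-\ell^2}\,\mathbf E\left|e^\psi\right|.$$

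*Proof.* We may assume that $\psi(0)=0$. Write $\psi=\alpha+\mathbf i\beta$, so that $(\alpha')^2+(\beta')^2\le\ell^2$ almost everywhere. Let $\mathbf M$ denote the mean with respect to the probability density proportional to $w(\xi)=e^{\alpha(\xi)-|\xi|}$.

If $f$ is a real bounded Lipschitz function with $f(0)=0$, then $\int\operatorname{sgn}(\xi)(wf)'\,d\xi=0$. Hence
$$\mathbf Mf\le\mathbf M|\alpha'f+f'|.\tag{6.1.1}$$
Let $u=|e^{\mathbf i\beta}-1|$ and $D=\mathbf M(1-\cos\beta)=\frac12\mathbf Mu^2$.

We first take $f=1-\cos\beta$ in (6.1.1). Since $(1-\cos\beta)^2+\sin^2\beta=u^2$, the Cauchy–Schwarz inequality gives $D\le\ell\,\mathbf Mu$. Next, we take $f=u$. Since $|u'|\le|\beta'|$, we get
$$\mathbf Mu\le\ell\,\mathbf M\sqrt{1+u^2}\le\ell(1+D).$$
Together these give $D\le\ell^2/(1-\ell^2)$. Finally, $|\mathbf E\,e^\psi|/\mathbf E|e^\psi|\ge\mathbf M\cos\beta=1-D$. ∎

**(6.2) The induction.** We follow the scheme of [Ba24] and assume that the $\phi_i$ are regular. Let
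$$\ell=\min\Big\{\frac12,\frac1{\sqrt{2r}}\Big\}\qquad\text{and}\qquad\theta=\frac{1-\ell^2}{1-2\ell^2}.$$
Then $\theta^{r-1}/\sqrt{2er}\le\ell$. This is clear for $r=1$. For $r\ge2$, it holds because $\theta=1+\frac1{2(r-1)}$ and so $\theta^{r-1}\le\sqrt e$.

For $U\subset\{1,\ldots,n\}$, let $\mathbf E_U$ denote integration over the coordinates in $U$, and let $Z_U=\mathbf E_Ue^F$. We prove by induction on $|U|$ that $Z_U$ vanishes nowhere and that
$$\mathbf E_{\{j\}}\left|Z_{U\setminus\{j\}}\right|\le\theta|Z_U|\quad\text{for }j\in U.\tag{6.2.1}$$

The case $U=\emptyset$ is trivial. Let $j\in U$ and $U'=U\setminus\{j\}$. We have
$$\partial_jZ_{U'}=\sum_{i:\ j\in J_i}\mathbf E_{U'\cap J_i}\left[(\partial_j\phi_i)\,Z_{U'\setminus J_i}\right].$$
In each term, $|U'\cap J_i|\le r-1$. Repeated use of the induction hypothesis therefore gives
$$\mathbf E_{U'\cap J_i}|Z_{U'\setminus J_i}|\le\theta^{r-1}|Z_{U'}|.$$
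By (1.5.1), we get $|\partial_jZ_{U'}|\le\ell|Z_{U'}|$. Since $Z_{U'}$ does not vanish, as a function of the $j$-th coordinate it is the exponential of an $\ell$-Lipschitz function. Lemma 6.1 now gives (6.2.1), and hence $Z_U\ne0$.

Iterating (6.2.1), we conclude that
$$\left|\mathbf E\,e^F\right|\ge\theta^{-n}\,\mathbf E\left|e^F\right|>0.\tag{6.2.2}$$
∎

## 7. Proof of Theorem 1.6

**(7.1) The construction.** Let $\xi$ be a standard Gaussian or a symmetric exponential random variable, with variance $\sigma^2=1$ or $\sigma^2=2$ respectively. We fix $0<\omega\le1$ and a bounded Lipschitz function $G:\mathbb R\to\mathbb C$ such that
$$\omega e^{-\sigma^2\omega^2/2}\,|\mathbf E\,\xi G(\xi)|>\frac1e.\tag{7.1.1}$$
Multiplying $G$ by a number of modulus 1 changes none of the bounds below, so we assume that
$$\mu=-\mathbf i\omega\,\mathbf E\,\xi G(\xi)$$
is real and positive.

Given positive integers $q,d,H$, consider the following rooted tree. The root $o$ has height $H$. Each vertex of height $h\ge1$ has $qd$ children of height $h-1$, divided into $d$ groups of size $q$.

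Each vertex $v$ carries its own coordinates $\xi_{v1},\ldots,\xi_{vd}$, and all coordinates are independent copies of $\xi$. Let $y_v=d^{-1/2}\sum_j\xi_{vj}$. If $v$ belongs to the $j$-th group of children of $v'$, let $\eta_v=\xi_{v'j}$. For a complex $\lambda$ with $|\lambda|<1$, define
$$\phi_o=\ln\left(1-\lambda e^{-\mathbf i\omega y_o}\right)\qquad\text{and}\qquad\phi_v=\frac{G(\eta_v)\,e^{-\mathbf i\omega y_v}}{q\sqrt d}\quad\text{for }v\ne o.$$

**(7.2) Lemma.** *For every $q$ and every $\delta>0$, there is an $H$ with the following property. For all sufficiently large $d$, one can choose $\lambda$ so that $\phi_o$ is a $\delta$-Lipschitz function of $y_o$ and $\mathbf E\exp\{\sum_v\phi_v\}=0$.*

*Proof.* Let $\xi_1,\ldots,\xi_d$ be independent copies of $\xi$ and let $y=d^{-1/2}\sum_j\xi_j$. Define $M_0=1$ and
$$M_{h+1}(\eta)=\Big(\mathbf E\Big[\exp\Big\{\frac{G(\eta)e^{-\mathbf i\omega y}}{q\sqrt d}\Big\}\prod_{j=1}^dM_h(\xi_j)\Big]\Big)^q.$$
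Integrating from the leaves up, we obtain
$$\mathbf E\exp\Big\{\sum_v\phi_v\Big\}=\mathbf E\Big[\big(1-\lambda e^{-\mathbf i\omega y}\big)\prod_{j=1}^dM_H(\xi_j)\Big].\tag{7.2.1}$$

Let $\beta_0=0$ and $\beta_{h+1}=\exp\{\mu\beta_h-\sigma^2\omega^2/2\}$. We claim that for fixed $h$ and $d\to\infty$, we eventually have $\mathbf EM_h(\xi)\ne0$, and the function $p_h=M_h/\mathbf EM_h(\xi)$ satisfies
$$p_h(\eta)=1+\frac{b_h}{\sqrt d}\big(G(\eta)-\mathbf EG(\xi)\big)+O(1/d)\tag{7.2.2}$$
uniformly in $\eta$, for some numbers $b_h=b_h(d)\to\beta_h$.

This holds for $h=0$. Assume it for $h$, let $Q=\prod_jp_h(\xi_j)$, and set $b_{h+1}=\mathbf E\,Qe^{-\mathbf i\omega y}$. Since $\mathbf Ep_h(\xi)=1$,
$$\begin{aligned}\mathbf E\,p_h(\xi)e^{-\mathbf i\omega\xi/\sqrt d}&=\mathbf E\,e^{-\mathbf i\omega\xi/\sqrt d}+\mathbf E\,(p_h(\xi)-1)\big(e^{-\mathbf i\omega\xi/\sqrt d}-1\big)\\&=1+\frac{\mu b_h-\sigma^2\omega^2/2}d+O(d^{-3/2}).\end{aligned}$$
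The number $b_{h+1}$ is the $d$-th power of this expression, so $b_{h+1}\to\beta_{h+1}$. Moreover, $\mathbf EQ=1$ and
$$\mathbf E|Q|^2=\big(1+\mathbf E|p_h(\xi)-1|^2\big)^d=O(1).$$
Expanding the exponential in the definition of $M_{h+1}$, we get
$$M_{h+1}(\eta)=\big(\mathbf EM_h(\xi)\big)^{qd}\Big(1+\frac{b_{h+1}G(\eta)}{q\sqrt d}+O(1/d)\Big)^q.$$
This proves the claim for $h+1$.

Since $e^w\ge ew$, we have $\beta_{h+1}\ge e\mu e^{-\sigma^2\omega^2/2}\beta_h$. By (7.1.1), the factor in front of $\beta_h$ exceeds 1. As $\beta_1>0$, it follows that $\beta_h\to\infty$.

Choose $H$ with $\beta_{H+1}>1+1/\delta$. The right hand side of (7.2.1) equals $(\mathbf EM_H(\xi))^d(1-\lambda b_{H+1})$, which vanishes for $\lambda=1/b_{H+1}$. For large $d$, the Lipschitz constant of $\phi_o$ is then at most $|\lambda|/(1-|\lambda|)\le\delta$. ∎

In the examples below, $o(1)$ refers to $d\to\infty$ with the other parameters fixed. The function $\phi_v$ shares coordinates only with the functions of its at most $qd$ children, of its parent, and of the $q$ vertices in its own group.

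**(7.3) Theorem 1.2.** Let $\xi$ be Gaussian, $\omega=1$, $s>e^{-1/2}$ and $G(\xi)=(s/\alpha)e^{-\mathbf i\alpha\xi}$. Then $|\mathbf E\,\xi G(\xi)|=se^{-\alpha^2/2}$, so (7.1.1) holds for small $\alpha>0$.

For $v\ne o$, the function $\phi_v$ depends only on the linear form $\alpha\eta_v+y_v$, and
$$\|\nabla\phi_v\|^2=\frac{s^2(1+\alpha^2)}{\alpha^2q^2d}.$$
Set $\eta_o=0$, and let $V_v$ be the line spanned by the coefficient vector of $\alpha\eta_v+y_v$. These vectors have length at least 1. Since $\sum_v\eta_v^2\le q\|x\|^2$ and $\sum_vy_v^2\le\|x\|^2$, condition (1.1.1) holds with $c=(1+\alpha\sqrt q)^2$. Hence, for every $k$,
$$c\sum_{i\in I_k}L_i^2\le s^2(1+\alpha^2)\Big(1+\frac1{\alpha\sqrt q}\Big)^2+c\delta^2+o(1).$$
This is less than $\gamma/e$ if we choose, in this order, $s$ close to $e^{-1/2}$, $\alpha$ small, $q$ large, $\delta$ small and $d$ large.

**(7.4) Theorem 1.4.** Take the same $G$ and $\omega$, but now let $q=1$ and
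$$X_v=\frac{\alpha\eta_v+y_v}{1-\alpha}.$$
Each of the families $\{y_v\}$ and $\{\eta_v:v\ne o\}$ is orthonormal in $L^2$. By the triangle inequality, the covariance matrix satisfies $K\succeq\mathrm{Id}$.

As functions of $X_v$, the $\phi_v$ have Lipschitz constants $L_o\le(1-\alpha)\delta$ and $L_v=(1-\alpha)s/(\alpha\sqrt d)$ for $v\ne o$. The matrix $(1-\alpha)^2K$ has diagonal entries at most 2. Its entries for parent–child pairs are $\alpha/\sqrt d$, and its other entries vanish. Hence
$$\sum_i|K_{ki}|L_i\le\frac{s+2\delta}{1-\alpha}+o(1),$$
which can be made less than $\gamma/\sqrt e$.

**(7.5) Theorem 1.3 and Part 2.** Let $\chi_T(\xi)=\max\{-T,\min\{\xi,T\}\}$ and $G=s\chi_T$. For Gaussian $\xi$, we have $\mathbf E\,\xi G(\xi)=s\,\mathbb P(|\xi|\le T)$. Let $V_v$ be spanned by the coordinates that occur in $\phi_v$, so that we can take $c=q+1$.

For $\omega=1$, $s>e^{-1/2}$ and large $T$, condition (7.1.1) holds. If $i$ is a child of $k$, we can take $L_{ik}=s/(q\sqrt d)$. There are at most $q+1$ other indices $i\in I_k$. For them, $L_{ik}=O(d^{-1/2})$ if $i\ne o$, and $L_{ok}\le\delta$. Thus
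$$c\sum_{i\in I_k}L_{ik}^2\le(q+1)\Big(\frac{s^2}q+\delta^2\Big)+o(1),\tag{7.5.1}$$
which can be made less than $\gamma/e$.

For Part 2, take $\omega=2/3$, $T=3/2$ and $s=0.797$. The left hand side of (7.1.1) is
$$0.797\cdot\tfrac23\,e^{-2/9}\,\mathbb P\big(|\xi|\le\tfrac32\big)>0.3685>\frac1e.$$
The derivative of $\chi_T(\eta)e^{-\mathbf i\omega y}$ in a direction $(h_1,h_2)$ has squared modulus at most $h_1^2+\omega^2T^2h_2^2=h_1^2+h_2^2$. Hence, for $v\ne o$, the function $\phi_v$ is $s/(q\sqrt d)$-Lipschitz in all its variables jointly. The bound (7.5.1) therefore holds for the overall Lipschitz constants as well. Since $s^2<0.64$, Part 2 follows.

**(7.6) Theorem 1.5.** Let $\xi$ be symmetric exponential, $\omega=1/\sqrt2$, $s>1/\sqrt{2e}$ and $G=s\chi_T$. Since $\mathbf E\,\xi\chi_T(\xi)\to2$ as $T\to\infty$, condition (7.1.1) holds for large $T$.

We have $r=d+1$. For $d\ge T^2$, the Lipschitz constants in the $\ell^1$ norm satisfy $L_o\le\delta/\sqrt d$ and $L_v\le s/(q\sqrt d)$ for $v\ne o$. Each coordinate occurs in at most $q+1$ functions, so
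$$\sqrt r\sum_{i:\ j\in J_i}L_i\le s\Big(1+\frac1q\Big)+\delta+o(1).$$
This can be made less than $\gamma/\sqrt{2e}$. ∎
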